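\documentclass[11pt]{article}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bids}{\mathcal{B}}
\newcommand{\learnt}{\mathcal{L}}
\newcommand{\rest}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\test}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{The Query Complexity of Learning Strong Substitutes Demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strong substitutes demand for $n$ goods can be written as a list of positive and negative bids. We study how many demand queries are needed to learn a list of $B$ bids with entries at most $M$. The best known algorithm, due to Goldberg, Lock and Marmolejo-Coss\'io, makes a number of queries exponential in $n$.

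We show that the exponent is governed by the logarithm of the number $N$ of negative bids. With $k=\min\{n,\lfloor\log_2(N+1)\rfloor\}$, our algorithm makes $O(nB\log M)+2^{O(k)}\binom{n+1}{k+1}(B/k^2)^k$ queries in expectation. This is quasi-polynomial for all lists, and polynomial when $N$ is bounded. If $n\le B^{O(1)}$, $M\ge B$ and $2^k\le N\le B/4$, we prove that the second term is optimal up to the factor $2^{O(k)}$, and the first up to a factor $O(\log^2B)$. The lower bound for the first term already holds for positive bids.
\end{abstract}

\section{Introduction}
Klemperer's Product-Mix Auction \cite{Kle} sells several goods in multiple units, and is used by the Bank of England to allocate liquidity. A participant submits a list of bids. Each bid names a price for every good and has a weight. It buys that many units of the good that leaves it the largest surplus, provided this surplus is positive. If negative weights are allowed, then every strong substitutes demand can be expressed by such a list \cite{BK}.

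A buyer may know what she would buy at any given prices and still be unable to write down her list. Goldberg, Lock and Marmolejo-Coss\'io \cite{GLM} therefore asked how many demand queries are needed to construct it for her. Suppose there are $n$ goods and $B$ bids with entries at most $M$. They learn positive bids with $O(nB\log M)$ queries, and general lists with
\begin{equation}\label{eq:old}
O\left(Bn^2\log M+2^nn!\binom{Bn^2}{n}\right)
\end{equation}
queries. They also give the lower bounds $\Omega(B\log M)$ and $\Omega\big(((B-2^{n+1})/8n^2)^n\big)$. Their main conclusion is that the query complexity is $\Theta(B^n+B\log M)$ for constant $n$.

These are, to our knowledge, the best bounds available. The second lower bound says nothing once $n\ge\log_2B$, so it is unclear whether the exponential dependence on $n$ in \eqref{eq:old} is needed. It is also left open in \cite{GLM} whether lists with few negative bids can be learnt efficiently.

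\subsection{Our Contributions}
We answer both questions. Suppose that at most $N\ge1$ bids are negative, and let
\begin{equation}\label{eq:phi}
k=\min\{n,\lfloor\log_2(N+1)\rfloor\},\qquad
\Phi=\binom{n+1}{k+1}\left(\frac{B+k^3}{k^2}\right)^{k}.
\end{equation}
If $N\le B$ then $k^3=O(B)$, and the term $k^3$ can be dropped at the cost of a factor $2^{O(k)}$.

Section~\ref{sec:upper} gives an algorithm that learns the list with
\[
O(nB\log M)+2^{O(k)}\Phi
\]
queries in expectation (Theorem~\ref{thm:upper}). It is randomised but never errs. A deterministic version multiplies the second term by at most $\min\{B+1,k!\}$. The algorithm is given $N$, and taking $N=B$ gives a quasi-polynomial bound for all lists. If no bound on $N$ is available, it runs with $k=n$. For $B\ge n^3$, this still improves the second term of \eqref{eq:old} by a factor $n^{4n}/2^{O(n)}$.

Section~\ref{sec:lower} gives lower bounds for randomised algorithms. When $n\le B^{O(1)}$, $M\ge B$ and $2^k\le N\le B/4$, we show that
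\[
\Omega\left(\frac{nB\log M}{\log^2B}\right)+2^{-O(k)}\Phi
\]
queries are necessary (Corollary~\ref{cor:tight}). The condition $N\ge2^k$ fails only if $N=2^k-1$. The first term is needed even for positive bids, so the algorithm of \cite{GLM} for that case is optimal up to a polylogarithmic factor. We highlight three consequences for $n\le B^{O(1)}$.
\begin{itemize}
\item With no restriction on negative bids, the term that does not involve $M$ is $(\Theta(B/n^2))^n$ for $n\le\log_2B-2$. For larger $n$ it is $(nB/\log^3B)^{\log_2B+O(1)}$.
\item For fixed $N$ with $2^k\le N\le2^{k+1}-2$ and $n\ge k$, this term is $\Theta(n^{k+1}B^k)$.
\item For all fixed $n$ and $N\ge1$, and $M\ge B^2$, the query complexity is $\Theta(B^k+B\log M)$. The bound $\Theta(B^n+B\log M)$ of \cite{GLM} is the case $N\ge2^n-1$.
\end{itemize}
Some restriction on $n$ is needed in the lower bound, as we also show that $O(n^22^B\log M)$ queries always suffice (Theorem~\ref{thm:many}).

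\subsection{Related Work}
We take two ideas from \cite{GLM}. One is to learn bids one at a time and subtract their demand, which is done there for positive bids. The other is to hide an alternating cube of bids behind positive bids that keep the list valid. Their `island gadget' involves all the goods. Ours involves a secret set of $k+1$ goods, and the bids that conceal it play the role of a cover-free family \cite{KS}.

Our problem is related to the interpolation of sparse polynomials on the Boolean cube. Lemma~\ref{lem:cube} is a signed version of the halving argument behind the zero test of Roth and Benedek \cite{RB}. Recent work on sparse M\"obius transforms \cite{EKPR} obtains polynomial bounds by assuming that coefficients do not cancel, whereas cancellation is the main difficulty here. The configurations in Lemma~\ref{lem:critical} are known in discrete tomography as switching components; see \cite{AL}. Lemma~\ref{lem:count} uses the tropical Cramer rule \cite{RST}. Theorem~\ref{thm:many} adapts methods for learning monotone Boolean functions \cite{Ang,BI}. In each of these cases we prove what we need.

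\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$ and $V=\{0,1,\dots,n\}$, where $0$ is the \emph{reject good}. The characteristic vector of a set $U$ is $e^U$, and $e^i=e^{\{i\}}$. Vectors are compared entrywise, and logarithms are to base $2$.

\subsection{The Bidding Language}
A \emph{bid} is a vector $b\in\Z^V$ with a non-zero integer weight. At prices $p\in\R^V$ it \emph{demands} the goods in $\argmax_{i\in V}(b_i-p_i)$. It is \emph{indifferent} between $i$ and $j$ if it demands both. Only differences between entries matter, so we identify vectors that differ by a multiple of $e^V$. The representative whose entry $0$ is zero is the \emph{normal form}, which we regard as a vector in $\R^n$. A \emph{list} is a finite set of bids. Equal bids are always merged by adding their weights, and are discarded if the sum is zero.

A list is \emph{valid} if it expresses a strong substitutes demand. Let $\omega^\C_{ij}(p)$ be the total weight of the bids in a list $\C$ that are indifferent between $i$ and $j$ at $p$. We use validity only through the following criterion.

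\begin{theorem}[\cite{BGKL}; see {\cite[Section 2.2]{GLM}}]\label{thm:valid}
A list $\C$ is valid if and only if $\omega^\C_{ij}(p)\ge0$ for all prices $p$ and all distinct $i,j\in V$.
\end{theorem}

\subsection{The Geometry of Bids}
A price vector is \emph{generic} if no two of its entries differ by an integer. The connected components of the set of generic vectors are called \emph{cells}. Once one entry is fixed to be zero, a cell is determined by the integer parts of the other entries and the order of their fractional parts.

At generic $p$ every bid demands exactly one good. We write $x^\C_i(p)$ for the total weight of the bids in $\C$ that demand $i$. The vector $x^\C(p)\in\Z^V$ is constant on cells, and its entries sum to the total weight of $\C$. We say that a function of one price \emph{drops} where it jumps downwards as that price increases.

\begin{lemma}\label{lem:jump}
Let $i\ne j$, and let $p_j$ increase while the other entries of a generic vector $p$ stay fixed. Then $x^\C_i$ changes only at points where $p_j-p_i\in\Z$. At such a point, $x^\C_i$ jumps by $\omega^\C_{ij}$ and $x^\C_j$ jumps by $-\omega^\C_{ij}$.

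In particular, if $\bids$ is valid then $x^\bids_i$ is non-decreasing in $p_j$. If moreover $\learnt\subseteq\bids$, then wherever $x_i^{\bids\setminus\learnt}$ drops, some bid of $\learnt$ is indifferent between $i$ and $j$.
\end{lemma}
\begin{proof}
A bid $b$ can only switch from $j$ to its unique best other good $l$, and it does so when $p_j-p_l=b_j-b_l$. At any point, $p_j-p_l$ is an integer for at most one $l\neq j$. This proves the first part. The second follows from Theorem~\ref{thm:valid}, as $\omega_{ij}^{\bids\setminus\learnt}<0$ implies $\omega_{ij}^\learnt>0$.
\end{proof}

For $u\in\Z^n$, let $F^\C(u)$ be the total weight of the bids whose normal form satisfies $b\le u$. Then $F^\C(u)=x_0^\C(u+\theta)$ for any $\theta\in(0,1)^n$ with distinct entries. The function $F^\C$ determines $\C$ by inclusion--exclusion.

\subsection{The Computational Challenges}
The unknown list $\bids$ is valid and has at most $B$ bids, of which at most $N$ are negative. Its normal forms lie in $\{0,\dots,M\}^n$, where $M\ge2$ is known. Weights are unrestricted. As in \cite{GLM}, a query may be made at any price vector in $\R^n$, including vectors with negative entries.

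At generic $p$ the oracle returns $x_1^\bids(p),\dots,x_n^\bids(p)$. At other prices it returns an arbitrary demanded bundle, which may be the bundle of any adjacent cell. One query at negative prices reveals the total weight of $\bids$. After that, each generic query also reveals $x_0^\bids(p)$, so one query evaluates $F^\bids$.

Let $Q(n,B,N,M)$ be the least number of queries with which a randomised algorithm can identify every such list with probability at least $2/3$. By Markov's inequality, $Q$ is at most three times the expected cost of any algorithm that never errs.

\section{Learning Positive and Negative Bids}\label{sec:upper}
Let $k$ and $\Phi$ be as in \eqref{eq:phi}. Our algorithm maintains a set $\learnt\subseteq\bids$ of bids that it has learnt, with their correct weights. The \emph{residual} list $\rest=\bids\setminus\learnt$ need not be valid, but it has at most $N$ negative bids, and we can query its demand by subtracting that of $\learnt$. We write $F=F^\rest$.

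There are two tasks. The first is to find prices at which the residual demand is non-zero, or to certify that $\rest$ is empty. Section~\ref{sec:proj} shows that it suffices to consider $k+1$ goods at a time, and Section~\ref{sec:chains} shows where to query. The second task is to extract a bid from such prices, which we do in Section~\ref{sec:single}.

\subsection{Projections}\label{sec:proj}
For non-empty $S\subseteq V$, the \emph{projection} $\rest_S$ is the list on the goods $S$ obtained by deleting all other entries and merging bids that then differ by a multiple of $e^S$. It has no more negative bids than $\rest$. To query its demand, we price the other goods generically and more than $M$ above every good of $S$, so that no bid demands them.

We call a set $S$ with $|S|\ge2$ \emph{critical} if $\rest_S$ is non-empty but $\rest_{S\setminus\{i\}}$ is empty for every $i\in S$. If $\rest$ is non-empty and has total weight zero, then its projections to single goods are empty, and so a critical set exists.

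\begin{lemma}\label{lem:critical}
If $S$ is critical and $|S|=d+1$, then $\rest_S$ has at least $2^d-1$ negative bids. Hence $d\le k$.
\end{lemma}
\begin{proof}
Normalise the entry of one good of $S$ to zero, so that the bids of $\rest_S$ form a finite set $X\subseteq\Z^d$. As $S$ is critical, the weights sum to zero along every axis-parallel line, and along every \emph{diagonal} line, meaning a line with direction $(1,\dots,1)$. Each such line that meets $X$ therefore contains both a positive and a negative bid. It suffices to find $2^d-1$ diagonal lines that meet $X$.

For each $\sigma\in\{-1,1\}^d$ other than $(-1,\dots,-1)$, choose $y^\sigma\in\R^d$ whose entries have signs $\sigma$. Unless $\sigma=(1,\dots,1)$, we choose these entries to sum to zero. Let $v^\sigma$ maximise $y^\sigma\cdot v$ over $v\in X$.

Suppose that $\sigma\ne\tau$ and that $v^\sigma$ and $v^\tau$ lie on the same diagonal line. One of the two sign vectors, say $\sigma$, is not $(1,\dots,1)$. Then $y^\sigma\cdot v^\tau=y^\sigma\cdot v^\sigma$, so $v^\tau$ maximises both $y^\sigma$ and $y^\tau$. Pick $i$ with $\sigma_i\ne\tau_i$. The line through $v^\tau$ in direction $e^i$ contains another point of $X$. This point has a larger inner product than $v^\tau$ with either $y^\sigma$ or $y^\tau$, a contradiction.
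\end{proof}

\subsection{Chain Queries}\label{sec:chains}
By Lemma~\ref{lem:jump}, the residual demand for one good can drop in the price of another only where a bid that we already know is indifferent. We use this to move the prices, one at a time, until they are pinned down by known bids.

Fix $S\subseteq V$ with $|S|=d+1\ge2$. Let $j_0=\min S$, and let $\pi=(j_1,\dots,j_d)$ be an ordering of the other goods of $S$. In this subsection price vectors lie in $\R^S$ and satisfy $p_{j_0}=0$.

\begin{definition}\label{def:chain}
A \emph{chain} of length $m\in[d]$ consists of a subsequence $g_1=j_1,g_2,\dots,g_m$ of $\pi$, bids $b^1,\dots,b^m\in\learnt$, and a vector $z\in\Z^G$. Here $g_0=j_0$, $G=\{g_0,\dots,g_m\}$ and $z_{g_0}=0$. We require that, for every $t\in[m]$,
\begin{equation}\label{eq:chain}
\{g_{t-1},g_t\}\ \subseteq\ \argmax_{g\in G}\,(b^t_g-z_g)\ \subseteq\ \{g_0,\dots,g_t\}.
\end{equation}
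Let $\lambda_t$ be the value of this maximum. The goods in $G$ are \emph{linked}, and the other goods of $S$ are \emph{loose}. For a loose good $j$, let
\[
\beta_j=\max\{b^t_j-\lambda_t \mid t\in[m],\ g_t\text{ precedes }j\text{ in }\pi\}.
\]
A generic vector $p$ \emph{fits} the chain if the following hold.
\begin{itemize}
\item[(i)] The offsets $\theta_t=p_{g_t}-z_{g_t}$ satisfy $|\theta_t|<1/4$, and each of $\theta_0,\dots,\theta_{m-1}$ lies either below all later offsets or above all of them.
\item[(ii)] Every loose good $j$ satisfies $|p_j-\beta_j|<1$.
\end{itemize}
\end{definition}

Fix a representative of every cell. The \emph{test set} $\test(S,\pi,\learnt)$ consists of the representatives of the cells that contain a vector fitting some chain. Note that it can only grow as $\learnt$ grows. The next two lemmas show that every ordering detects a critical set, and that a typical ordering has a small test set.

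\begin{lemma}\label{lem:detect}
If $S$ is critical, then for every $\pi$ there is a $p\in\test(S,\pi,\learnt)$ with $x^{\rest_S}(p)\ne0$.
\end{lemma}
\begin{proof}
Write $x=x^{\rest_S}$. As $\rest_{S\setminus\{j\}}$ is empty, $x$ vanishes when any one price $p_j$ is sufficiently large. Also, for $i\ne j$, the entry $x_i$ vanishes when $p_j$ is sufficiently small.

Normalise the bids of $\rest_S$ to have entry zero at $j_0$, and choose an entrywise minimal one. At generic prices $p$ slightly above it on $S\setminus\{j_0\}$, it is the only bid that demands $j_0$. Thus $x_{j_0}(p)\ne0$.

Starting from this $p$, with $m=0$ and $g_0=j_0$, we process the goods in the order $\pi$ and build a chain. Each step changes only the price of the good being processed. For an unprocessed good $l$, let $\beta_l=\max_{t\in[m]}(b^t_l-\lambda_t)$ for the current $m$, with $\beta_l=-\infty$ if $m=0$. We maintain \eqref{eq:chain}, conditions (i) and (ii) for the processed goods, and the two invariants
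\[
x_{g_m}(p)\ne0,\qquad p_l>\beta_l-1\ \text{ for all unprocessed } l.
\]
Let $j$ be the next good, and consider $x_{g_m}$ as a function of $p_j$.

\textbf{Case I: it drops at some value greater than $\beta_j+1/2$.} This is always the case for $j=j_1$, since the function then vanishes at both ends of the line but not everywhere. Let $p^\circ$ be the price vector at the drop. By Lemma~\ref{lem:jump}, some $b\in\learnt$ is indifferent between $g_m$ and $j$ at $p^\circ$. We link $j$ by setting
\[
g_{m+1}=j,\qquad b^{m+1}=b,\qquad z_j=z_{g_m}+b_j-b_{g_m},\qquad \lambda_{m+1}=b_j-z_j.
\]
Then $p^\circ_j=z_j+\theta_m$, so $z_j>\beta_j$. This says that $b_j^t-z_j<\lambda_t$ for all $t\in[m]$, so \eqref{eq:chain} still holds for the earlier bids. As $b$ demands $j$ at $p^\circ$, every $l\in S\setminus\{j\}$ satisfies
\[
p_l\ \ge\ b_l-\lambda_{m+1}+\theta_m\ >\ b_l-\lambda_{m+1}-1/4 .
\]
For unprocessed $l$, this preserves the second invariant. For linked $l$ it gives $z_l>b_l-\lambda_{m+1}-1/2$, and so $z_l\ge b_l-\lambda_{m+1}$ by integrality. Equality holds for $l=g_m$. Hence \eqref{eq:chain} holds for the new bid.

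By Lemma~\ref{lem:jump}, $x_j$ has a non-zero jump at $p^\circ$, so it is non-zero on at least one side. We move $p_j$ to $p_j^\circ\pm\varepsilon_{m+1}$ on that side, where $\varepsilon_{m+1}>0$ is small enough that $x_j(p)\ne0$ and $p$ is generic. Choosing $\varepsilon_1<1/8$ and $\varepsilon_{m+1}<\varepsilon_m/2$ also ensures (i).

\textbf{Case II: there is no such drop.} We make $j$ loose. If $p_j<\beta_j+1$, we leave $p_j$ unchanged. Otherwise, note that $x_{g_m}$ is non-decreasing on $(\beta_j+1/2,\infty)$ and is eventually zero. It is non-zero at the current price, so it is negative there. It stays negative when we lower $p_j$ to a generic value in $(\beta_j+1/2,\beta_j+1)$. Either way, (ii) holds for $j$ and the invariants are preserved.

When all goods have been processed, $p$ fits a chain and $x(p)\ne0$. The representative of its cell has the same demand.
\end{proof}

\begin{lemma}\label{lem:count}
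If $|\learnt|\le B$ and $\pi$ is uniformly random, then the expected size of $\test(S,\pi,\learnt)$ is at most $\big(2e^2(B+d^3)/d^2\big)^d$.
\end{lemma}
\begin{proof}
The bids of a chain are distinct, by \eqref{eq:chain}. We first show that the unordered sets $A=\{b^1,\dots,b^m\}$ and $G$ determine the vector $z$ and the order of both sets.

For $g\in G$, let $\tau(g)$ be the maximum of $\sum_{b\in A}b_{f(b)}$ over all bijections $f:A\to G\setminus\{g\}$. Since $b^t_h\le\lambda_t+z_h$ for all $h\in G$, we have
\[
\tau(g)\le\sum_{t\in[m]}\lambda_t+\sum_{h\in G}z_h-z_g .
\]
For $g=g_r$, equality is attained by assigning $b^t$ to $g_{t-1}$ for $t\le r$, and to $g_t$ for $t>r$. Hence $z_g=\tau(g_0)-\tau(g)$, which depends only on $A$ and $G$. So the set of maximisers in \eqref{eq:chain} is known for each bid of $A$. Given $g_0,\dots,g_{t-1}$, the bid $b^t$ is the only one with exactly one maximiser outside $\{g_0,\dots,g_{t-1}\}$, and that maximiser is $g_t$. This recovers both orders.

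It follows that an ordering $\pi$ together with a chain of length $m$ is determined by $A$, the positions of the loose goods in $\pi$, and the goods in those positions. There are at most $\binom Bm\binom dm d^{d-m}$ such pairs.

Next we count the cells that contain a vector fitting a given chain. Condition (i) allows $2^m$ orders of the offsets, and each order fixes the cell of the linked prices. We then add the loose goods one at a time. Each has two possible integer parts, and at most $d$ possible positions for its fractional part. This gives at most $2^m(2d)^{d-m}$ cells.

Using $\binom Bm\le B^md^{d-m}/d!$, the expected size of the test set is at most
\[
\frac{2^d}{d!}\sum_{m=1}^d\binom Bm\binom dm d^{2(d-m)}
\le\frac{2^d}{(d!)^2}\sum_{m=0}^d\binom dm B^md^{3(d-m)}
=\frac{2^d(B+d^3)^d}{(d!)^2}.
\]
The claim follows from $d!\ge(d/e)^d$.
\end{proof}

\subsection{Finding a Single Bid}\label{sec:single}
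Throughout this subsection, vectors are in normal form. We first turn non-zero residual demand into a point at which $F$ is non-zero.

\begin{lemma}\label{lem:convert}
Suppose that $\rest$ has total weight zero. Given a generic $p$ with $x^\rest(p)\ne0$, we can find $u\in\{0,\dots,M\}^n$ with $F(u)\ne0$ using $O(\log M)$ queries.
\end{lemma}
\begin{proof}
The entries of $x^\rest(p)$ sum to zero, so $x^\rest_c(p)\ne0$ for some $c\in[n]$. For integers $t\ge0$, let $\xi(t)=x^\rest_c(p+te^{[n]})$. Raising these $n$ prices equally does not change which good of $[n]$ a bid likes best. So $\xi$ is constant while $p_c+t<0$, and is zero once $p_c+t>M$. Binary search over $O(M)$ values finds $t$ with $\xi(t)\ne\xi(t+1)$.

Let $q=p+te^{[n]}$. The difference $\xi(t)-\xi(t+1)$ is the weight of the residual bids that like $c$ best among $[n]$ and have $b_c=\lceil q_c\rceil$. This equals $F(v)-F(v-e^c)$, where $v_c=\lceil q_c\rceil$ and $v_i=\lfloor q_i+v_c-q_c\rfloor$ for $i\ne c$. Hence $F$ is non-zero at $v$ or at $v-e^c$. That point is non-negative, and capping its entries at $M$ does not change $F$.
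\end{proof}

Algorithm~\ref{alg:single} now descends to a bid. Step~\ref{step:lower} is always possible, because $F(u)=0$ when $u_i=-1$.

\begin{algorithm}[ht]
\caption{Finding a Single Bid}\label{alg:single}
\begin{algorithmic}[1]
\REQUIRE A point $u\in\{0,\dots,M\}^n$ with $F(u)\ne0$.
\LOOP
\STATE Let $\sigma\in\{-1,1\}$ be the sign of $F(u)$.
\FOR{$i=1,\dots,n$}
\STATE Lower $u_i$, possibly by zero, to a value at which $\sigma F(u)>0\ge\sigma F(u-e^i)$.\label{step:lower}
\ENDFOR
\IF{$F(u-e^U)\ne0$ for some $U\subseteq[n]$ with $1\le|U|\le k+1$}\label{step:search}
\STATE Replace $u$ by $u-e^U$.
\ELSE
\RETURN the vector $u$ and the weight $F(u)$.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cube}
Let $h:2^{[n]}\to\Z$ be non-zero, and suppose that $\sum_{T\supseteq U}h(T)=0$ whenever $|U|\le r$. Then $h$ is negative on at least $2^r$ sets.
\end{lemma}
\begin{proof}
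The values of $h$ sum to zero, which settles the case $r=0$. It also shows that $h$ is non-zero on two distinct sets, which differ in some element $i$. For $r\ge1$, split $h$ into its part on the sets containing $i$ and its part on the other sets. Both parts are non-zero and satisfy the hypothesis for $r-1$, so the claim follows by induction.
\end{proof}

\begin{lemma}\label{lem:single}
Algorithm~\ref{alg:single} returns a bid of $\rest$ and its weight. If $\rest$ has $N'$ negative bids, the loop is executed at most $2N'+2$ times.
\end{lemma}
\begin{proof}
Suppose the algorithm returns $u$. For $T\subseteq[n]$, let $h(T)$ be the total weight of the residual bids $b\le u$ with $\{i\mid b_i<u_i\}=T$, and then subtract $F(u)$ from $h(\emptyset)$. The sum $\sum_{T\supseteq U}h(T)$ is zero for $U=\emptyset$, and equals $F(u-e^U)$ otherwise. So it vanishes whenever $|U|\le k+1$. If $k=n$, then $h=0$ by inclusion--exclusion. If $k<n$, then $h$ is negative on at most $N+1<2^{k+1}$ sets, and $h=0$ by Lemma~\ref{lem:cube}. In particular $h(\emptyset)=0$, which says that $\rest$ has a bid at $u$ of weight $F(u)$.

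Now consider an iteration that does not return, and that moves from $u$ to $u'$ using the set $U$. Say that it \emph{loses} a bid $b\in\rest$ if $b\le u$ but $b\not\le u'$. Suppose it loses no negative bid. Then $F$ is non-decreasing on the box between $u'$ and $u$. Pick $i\in U$, and let $v$ be the point reached just after Step~\ref{step:lower} for $i$. We have
\[
u'\le v-e^i\le v\le u\qquad\text{and}\qquad\sigma F(v)>0\ge\sigma F(v-e^i).
\]
Monotonicity forces $\sigma=1$ and $F(u')\le F(v-e^i)\le0$. So the next iteration has $\sigma=-1$, and must either return or lose a negative bid. Each bid is lost at most once, which gives the bound.
\end{proof}

\subsection{The Main Algorithm}
Algorithm~\ref{alg:main} combines these subroutines. It stores all answers and never repeats a query.

\begin{algorithm}[ht]
\caption{Learning a Valid List}\label{alg:main}
\begin{algorithmic}[1]
\STATE Find the total weight of $\bids$, and set $\learnt=\emptyset$.
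\STATE For each $S\subseteq V$ with $2\le|S|\le k+1$, choose a uniformly random ordering $\pi_S$.
\LOOP
\IF{$\rest$ has non-zero total weight}
\STATE Let $u=(M,\dots,M)$.
\ELSIF{$x^{\rest_S}(p)\ne0$ for some $S$ and some $p\in\test(S,\pi_S,\learnt)$}
\STATE Obtain $u$ from Lemma~\ref{lem:convert}.
\ELSE
\RETURN $\learnt$.
\ENDIF
\STATE Run Algorithm~\ref{alg:single} from $u$, and add the resulting bid to $\learnt$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $N\ge1$. Algorithm~\ref{alg:main} always returns $\bids$, and its expected number of queries is
\[
O(nB\log M)+2^{O(k)}\Phi .
\]
A deterministic version achieves this bound with the second term multiplied by $\min\{B+1,k!\}$. Neither version needs to know $B$, and with $k=n$ neither needs to know $N$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:critical} and~\ref{lem:detect}, the algorithm returns only when $\rest$ is empty. By Lemma~\ref{lem:single}, every other round learns a new bid. So the output is correct and there are at most $B+1$ rounds. The calls to Lemma~\ref{lem:convert} cost $O(B\log M)$ queries in total.

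All test points for a set $S$ lie in $\test(S,\pi_S,\bids)$. By Lemma~\ref{lem:count}, the expected number of test queries in the whole run is at most
\begin{equation}\label{eq:tests}
\sum_{d=1}^k\binom{n+1}{d+1}\left(\frac{2e^2(B+d^3)}{d^2}\right)^d\le2^{O(k)}\Phi .
\end{equation}
Here we use that $V$ has at most $2^{k+1}\binom{n+1}{k+1}$ subsets of size at most $k+1$, that $(k/d)^{2d}\le e^k$, and that $(B+k^3)/k^2\ge1$.

It remains to count the queries of Algorithm~\ref{alg:single}. The search in Step~\ref{step:search} costs at most $2^{k+1}\binom{n+1}{k+1}$ queries per iteration.

Suppose first that $k=1$. Then $N\le2$ or $n=1$, and a valid list on one good has no negative bids by Theorem~\ref{thm:valid}. So each call has at most six iterations. Performing Step~\ref{step:lower} by binary search gives a total of $O(nB\log M+n^2B)$ queries, as required.

Now suppose that $k\ge2$, so that each call has $O(B)$ iterations. Every value of $u_i$ produced by Step~\ref{step:lower} is the $i$-th entry of a bid of $\bids$, because $F(u)\ne F(u-e^i)$. Let $Y_i$ be the set of these values found so far in the whole run, so $|Y_i|\le B$. To perform the step, we try the values in $\{-1\}\cup Y_i\cup(Y_i-1)$ below $u_i$ in decreasing order, and move to each one until the condition $\sigma F>0$ first fails. If the failing value is one less than the current value, we are done. Otherwise we bisect the gap between them. The result $t$ is then new to $Y_i$, since for $t\in Y_i$ both $t$ and $t-1$ are among the values on our list.

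Hence there are at most $nB$ bisections in the whole run, and they cost $O(nB\log M)$ queries. Within one call $u_i$ never increases, so each coordinate has at most $2B$ successful tries, and one failed try per iteration. The tries and Step~\ref{step:search} together cost
\[
O\left(nB^2+B^2\,2^k\binom{n+1}{k+1}\right)
\]
queries over all calls. This is at most $2^{O(k)}\Phi$, as $n\le(k+1)\binom{n+1}{k+1}$ and $B^2\le k^4((B+k^3)/k^2)^k$.

For the deterministic version, in each round and for each $S$ we use an ordering whose current test set is smallest. Each round then makes at most as many test queries as the sum in \eqref{eq:tests}. Moreover, all test points for $S$ lie in $\bigcup_\pi\test(S,\pi,\bids)$, so their total number is also at most $k!$ times this sum.
\end{proof}

\subsection{Many Goods}
When $n$ is exponential in $B$, a different method is better. It uses the fact that the demands for all goods are monotone and have a known sum.

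\begin{theorem}\label{thm:many}
Every valid list can be learnt deterministically with $O(n^22^B\log M)$ queries, without knowledge of $B$ or $N$.
\end{theorem}
\begin{proof}
For $c\in V$ and $u\in\Z^{V\setminus\{c\}}$, let $G_c(u)$ be the total weight of the bids with $b_i-b_c\le u_i$ for all $i\ne c$. Then $x^\bids_c(p)=G_c(u^c(p))$, where $u^c(p)_i=\lfloor p_i-p_c\rfloor$. By Lemma~\ref{lem:jump}, $G_c$ is non-decreasing. It vanishes if some $u_i<-M$, and is unaffected by capping entries at $M$.

For each $c$ we store a set of points $v$ with their values $G_c(v)$. Let $H_c(u)$ be the largest stored value at a point $v\le u$, or zero if there is none. Then $H_c\le G_c$. If $\sum_cH_c(u^c(p))$ equals the total weight of $\bids$ for every generic $p$, which we can check without queries, then we know the demand everywhere and hence know $\bids$.

Otherwise, we query a vector $p$ for which this fails, and obtain $c$ and $u$ with $G_c(u)>H_c(u)$. Using binary search, we lower the entries of $u$ in turn as far as possible without changing $G_c$. This costs $O(n\log M)$ queries. The resulting point $v$ has not been stored before, and we store it. By monotonicity, $G_c(v-e^i)<G_c(v)$ for every $i$. So $v$ is the entrywise maximum of the vectors $(b_i-b_c)_{i\neq c}$ of the bids counted by $G_c(v)$. There are at most $2^B$ such points for each $c$.
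\end{proof}

\section{Lower Bounds}\label{sec:lower}
We let the oracle answer each non-generic query with the demand in an adjacent cell that depends only on the query. We may then assume that all queries are generic. By Yao's principle, it suffices to consider deterministic algorithms on a list drawn uniformly from a suitable family. We begin with positive bids, for which every list is valid.

\begin{theorem}\label{thm:positive}
If $M^n\ge B^4$, then $Q(n,B,0,M)=\Omega\big(nB\log M/\log^2(2nB)\big)$.
\end{theorem}
\begin{proof}
Let $t=\lceil\log(nB)\rceil+2$. Mark each position of a $B\times n$ matrix as \emph{free} independently with probability $1/2$. The probability that some $t\times t$ submatrix is entirely free is at most $(nB)^t2^{-t^2}\le1/16$. So we can fix a marking with at least $nB/2$ free positions and no such submatrix.

Fill the free positions with arbitrary values from $\{0,\dots,M-1\}$, and the others with $M$. Regard the rows as bids of weight $1$. This gives at least $M^{nB/2}/B!\ge M^{nB/4}$ distinct lists.

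Fix a query, and let $J$ consist of the $\min\{t,n\}$ cheapest goods in $[n]$. A bid with an entry $M$ in $J$ demands a good in $J\cup\{0\}$. If $n>t$, there are fewer than $t$ other bids. If $n\le t$, every bid demands a good in $J\cup\{0\}$. So the query has at most $(B+1)^t(n+1)^t$ possible answers over the whole family. An algorithm that makes $T$ queries is therefore correct on at most $((B+1)(n+1))^{tT}$ lists, and the bound follows.
\end{proof}

\subsection{The Gadget and Its Cover}
Fix integers $k\in[n]$, $K\ge2$ and $D\ge1$ with $K^D\ge n$. Partition $V$ into $k+1$ \emph{blocks} $V_0,\dots,V_k$ whose sizes differ by at most one. Give the goods in each block distinct labels $\ell(j)\in\{0,\dots,K-1\}^D$.

\begin{definition}
A \emph{site} consists of a \emph{special} good $i_s\in V_s$ for each block, and a vector $\gamma\in\{0,2,\dots,2K-2\}^{k+1}$ indexed by the blocks, with $\gamma_0=0$. Let $S=\{i_0,\dots,i_k\}$, and define $a\in\Z^V$ by
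\[
a_j=\gamma_s+\|\ell(j)-\ell(i_s)\|_\infty\qquad\text{for }j\in V_s .
\]
The \emph{gadget} at this site consists of the bids $a+e^U$ with weight $(-1)^{|U|}$, for all $U\subseteq S$.
\end{definition}

The gadget is non-empty even after merging. It has at most $2^{k+1}$ bids, and its negative weights total at most $2^k$ in absolute value.

\begin{lemma}\label{lem:local}
At any generic $p$, the gadget has non-zero demand for at most one site.
\end{lemma}
\begin{proof}
Let $y=a-p$. Suppose that $y_i+1<y_l$ for some $i\in S$ and $l\in V$. Then no gadget bid demands $i$. For each $U\subseteq S\setminus\{i\}$, the bids $a+e^U$ and $a+e^U+e^i$ demand the same good and cancel. So non-zero demand requires $y_i+1>y_l$ for all $i\in S$ and $l\in V$.

For $l\in V_s\setminus\{i_s\}$ we have $a_l\ge a_{i_s}+1$, and so $p_{i_s}<p_l$. Thus $i_s$ is the cheapest good in its block. We also have $|y_{i_s}-y_{i_0}|<1$, that is, $|\gamma_s-(p_{i_s}-p_{i_0})|<1$. This determines the even integer $\gamma_s$.
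\end{proof}

We now build one list of positive bids that conceals the gadget at every site. A \emph{profile} on a block $V_s$ is a vector that equals $-\infty$ outside $V_s$ and has one of two forms on $V_s$. A \emph{flat} profile is zero there. A \emph{sloped} profile is $j\mapsto\ell(j)_r$ or $j\mapsto-\ell(j)_r$, for some $r\in[D]$.

\begin{definition}
For every flat profile $\varphi$, every profile $\psi$ and every integer $\delta$ with $|\delta|\le3K$, the \emph{cover} contains a bid of weight $2^k$ with entries
\[
b_j=\max\{\varphi_j,\ \psi_j+\delta,\ -3K\}\qquad(j\in V).
\]
\end{definition}

The cover has at most $(k+1)^2(2D+1)(6K+1)\le80k^2DK$ bids.

\begin{lemma}\label{lem:cover}
The cover together with the gadget at any site is a valid list.
\end{lemma}
\begin{proof}
We check the criterion of Theorem~\ref{thm:valid} for goods $i\neq j$ at prices $p$. Let $y=a-p$.

Suppose first that neither good is special. No gadget bid is indifferent between them unless $y_i=y_j=\max_{l\notin S}y_l$. In that case, the gadget bids that are indifferent have total weight
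\[
\sum_{U\subseteq S}(-1)^{|U|}\prod_{l\in S}\mathbf 1[y_l+e^U_l\le y_i]
=\prod_{l\in S}\big(\mathbf 1[y_l\le y_i]-\mathbf 1[y_l+1\le y_i]\big)\ge0 .
\]

Now suppose that $i=i_s$ is special and $j\in V_t$, where possibly $t=s$. Suppose that a gadget bid $g=a+e^U$ is indifferent between $i$ and $j$. It suffices to find a cover bid that is also indifferent, because its weight offsets all the negative weights of the gadget. Let $g'=g-g_ie^V$. We find a cover bid $b\le g'$ with $b_i=g'_i$ and $b_j=g'_j$. Such a bid is indifferent between $i$ and $j$ whenever $g$ is.

All entries of $g'$ are at least $-3K$. Let $\varphi$ be the flat profile on $V_s$. As $g_l\ge\gamma_s+1\ge g_i$ for $l\in V_s\setminus\{i\}$, we have $\varphi\le g'$, with equality at $i$. It remains to choose $\psi$ and $\delta$ so that $\psi+\delta\le g'$, with equality at $j$.

If $j$ is special, we take the flat profile on $V_t$ and $\delta=g'_j$, and argue as for $\varphi$. Otherwise, we choose $r\in[D]$ and $\eta\in\{-1,1\}$ with $\eta(\ell(j)_r-\ell(i_t)_r)=\|\ell(j)-\ell(i_t)\|_\infty$. We take $\psi_l=\eta\,\ell(l)_r$ on $V_t$, and $\delta=\gamma_t-\eta\,\ell(i_t)_r-g_i$. For $l\in V_t$,
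\[
\psi_l+\delta=\gamma_t+\eta(\ell(l)_r-\ell(i_t)_r)-g_i\le a_l-g_i\le g'_l,
\]
with equality at $l=j$. In both cases $|\delta|\le3K$.
\end{proof}

\subsection{A Lower Bound for Positive and Negative Bids}
\begin{theorem}\label{thm:lower}
Let $k\in[n]$, $K\ge2$ and $D\ge1$ be integers with $M\ge14K$ and $B\ge2^{k+1}+80k^2DK$.
\begin{itemize}
\item[(a)] If $N\ge2^k$ and $K^D\ge n$, then $Q(n,B,N,M)\ge\frac16\big\lfloor\frac{n+1}{k+1}\big\rfloor^{k+1}K^k$.
\item[(b)] If $N\ge2^k-1$, then $Q(n,B,N,M)\ge\frac16K^k$.
\end{itemize}
\end{theorem}
\begin{proof}
For (a), take the cover together with the gadget at a uniformly random site. This list is valid by Lemma~\ref{lem:cover}. It has at most $B$ bids, of which at most $2^k$ are negative. All entries lie in $[-3K,4K]$, so the normal forms lie in $[-7K,7K]^n$. Adding $7Ke^{[n]}$ to every bid places them in $\{0,\dots,M\}^n$. This only translates price space, so we ignore it.

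There are $P\ge\lfloor(n+1)/(k+1)\rfloor^{k+1}K^k$ sites. They give distinct lists, by Lemma~\ref{lem:local} and because each gadget has non-zero demand somewhere. Run a deterministic algorithm that makes $T$ queries on the cover alone. By Lemma~\ref{lem:local}, at most $T$ sites would change any of the answers. The algorithm gives the same output for all other sites, so it is correct for at most $T+1$ sites. Hence $T\ge2P/3-1\ge P/6$.

For (b), we use only flat profiles in the cover, so no labels are needed, and we let the gadget move whole blocks. A site is now just a vector $\gamma$, so there are $K^k$ sites. Let $a_j=\gamma_s$ for $j\in V_s$. The gadget has the bids $a+\sum_{s\in U}e^{V_s}$ with weight $-(-1)^{|U|}$, for $U\subseteq\{0,\dots,k\}$. The bid for $U=\emptyset$ is negative and coincides with the bid for $U=\{0,\dots,k\}$. Whether these two add up or cancel, $2^k-1$ negative bids remain.

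For a gadget bid $g$ and any goods $i\neq j$, take the flat profiles on their blocks and $\delta=g_j-g_i$. This gives a cover bid that is indifferent between $i$ and $j$ whenever $g$ is, so the list is valid. Let $q_s$ be the lowest price in $V_s$. The cancellation in Lemma~\ref{lem:local}, applied to blocks, shows that the gadget has non-zero demand only if $|\gamma_s-(q_s-q_0)|<1$ for all $s$. So each query again detects at most one site, and we conclude as before.
\end{proof}

We now combine the upper and lower bounds. From here on, $k$ and $\Phi$ are again as in \eqref{eq:phi}.

\begin{corollary}\label{cor:tight}
Fix $\alpha\ge1$. Suppose that $n\le B^\alpha$, $M\ge B$ and $2^k\le N\le B/4$. Then
\[
\Omega\left(\frac{nB\log M}{\log^2B}\right)+2^{-O(k)}\Phi\ \le\ Q(n,B,N,M)\ \le\ O(nB\log M)+2^{O(k)}\Phi,
\]
where the constants in the lower bound depend only on $\alpha$.
\end{corollary}
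\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, it suffices to prove each term separately.

Let $D=\lceil2\alpha\rceil$ and $K=\lfloor B/(160k^2D)\rfloor$. Since $k\le\log B$, we have $K\ge\sqrt B$ for large $B$, and so $K^D\ge n$. As $2^{k+1}\le B/2$, Theorem~\ref{thm:lower}(a) applies. It gives the term $2^{-O(k)}\Phi$, because $k^3=O(B)$ and
\[
\Big\lfloor\frac{n+1}{k+1}\Big\rfloor^{k+1}\ge(2e)^{-(k+1)}\binom{n+1}{k+1}.
\]
For bounded $B$, the quantity $\Phi$ is bounded and this term is trivial.

The other term follows from Theorem~\ref{thm:positive} if $M^n\ge B^4$. If not, then $n\log M<4\log B$, so the term is $O(B)$. It then follows from Theorem~\ref{thm:lower}(b) with parameter $1$ in place of $k$.
\end{proof}

For larger $n$, we can instead take $D=\lceil\log(n+1)\rceil$ in this proof. Provided that $B\ge320k^2D$, this gives the lower bound $2^{-O(k)}\Phi/D^k$.

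\begin{corollary}\label{cor:all}
Fix $\alpha\ge1$, and suppose that $n\le B^\alpha$, $M\ge B$ and $B$ is large. With no restriction on negative bids, the query complexity $Q(n,B,B,M)$ lies between $\Omega(nB\log M/\log^2B)+\Psi$ and $O(nB\log M)+\Psi'$, where both $\Psi$ and $\Psi'$ have the form
\[
\big(\Theta(B/n^2)\big)^n\quad\text{if }n\le\log B-2,
\qquad
\left(\frac{nB}{\log^3B}\right)^{\log B+O(1)}\quad\text{otherwise}.
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:upper} with $N=B$, and Corollary~\ref{cor:tight} with $N=2^{\lfloor\log B\rfloor-2}$. In the first case, $k=n$ in both. In the second, $k=\log B+O(1)$ in both, and $\Phi=2^{\pm O(k)}(n/k)(nB/k^3)^k$. The factors $2^{O(k)}$ and $n/k$ are bounded by a constant power of $nB/\log^3B$.
\end{proof}

\begin{corollary}\label{cor:fixed}
For fixed $n$ and $N\ge1$, and $M\ge B^2$, both the deterministic and the randomised query complexity are $\Theta(B^k+B\log M)$, where $k=\min\{n,\lfloor\log(N+1)\rfloor\}$.
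\end{corollary}
\begin{proof}
The upper bound is the deterministic version of Theorem~\ref{thm:upper}. Theorem~\ref{thm:lower}(b) with $D=1$ and $K=\Theta(B)$ gives $\Omega(B^k)$. For $\Omega(B\log M)$ we follow \cite{GLM} and use unit bids of the form $(t,0,\dots,0)$. We choose one value $t$ from each of $B$ disjoint intervals of $\lfloor M/B\rfloor$ integers. A query compares all these values with one threshold, so it has at most two possible answers. Hence $Q\ge B\log\lfloor M/B\rfloor-1$.
\end{proof}

\section{Conclusions}
Strong substitutes demand can be learnt with a number of queries that is quasi-polynomial in the size of its bid list, and this is best possible. Each doubling of the number of negative bids adds one to the exponent, until the exponent reaches the number of goods.

Our bounds leave three gaps. First, the coefficient of $\log M$ is determined only up to a factor $O(\log^2(nB))$. Secondly, when $N=2^k-1$ exactly, Corollary~\ref{cor:fixed} gives the exponent of $B$, but we do not determine the exponent of $n$. Thirdly, when $n$ is superpolynomial in $B$, our lower bound loses a factor of up to $(\log n)^k$, and it ceases to apply once $\log n$ exceeds a constant times $B/k^2$. It would be interesting to describe the transition from there to the regime $n\ge2^B$, in which Theorem~\ref{thm:many} gives a polynomial bound.

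\begin{thebibliography}{99}
\bibitem{AL} A. Alpers and D. G. Larman. The smallest sets of points not determined by their X-rays. \emph{Bulletin of the London Mathematical Society} 47, 2015. arXiv:1406.0781.
\bibitem{Ang} D. Angluin. Queries and concept learning. \emph{Machine Learning} 2(4):319--342, 1988.
\bibitem{BGKL} E. Baldwin, P. W. Goldberg, P. Klemperer and E. Lock. Solving strong-substitutes product-mix auctions. \emph{Mathematics of Operations Research} 49(3), 2024. arXiv:1909.07313.
\bibitem{BK} E. Baldwin and P. Klemperer. Proof that the strong substitutes product-mix auction bidding language can represent any strong substitutes preferences. Working paper, University of Oxford, 2021.
\bibitem{BI} J. C. Bioch and T. Ibaraki. Complexity of identification and dualization of positive Boolean functions. \emph{Information and Computation} 123(1):50--63, 1995.
\bibitem{EKPR} Y. E. Erginbas, J. S. Kang, E. Polito and K. Ramchandran. Adaptive sparse M\"obius transforms for learning polynomials. arXiv:2602.06246, 2026.
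\bibitem{GLM} P. W. Goldberg, E. Lock and F. J. Marmolejo-Coss\'io. Learning strong substitutes demand via queries. \emph{ACM Transactions on Economics and Computation} 10(2), 2022. arXiv:2005.01496.
\bibitem{KS} W. H. Kautz and R. C. Singleton. Nonrandom binary superimposed codes. \emph{IEEE Transactions on Information Theory} 10(4):363--377, 1964.
\bibitem{Kle} P. Klemperer. The product-mix auction: a new auction design for differentiated goods. \emph{Journal of the European Economic Association} 8(2--3):526--536, 2010.
\bibitem{RST} J. Richter-Gebert, B. Sturmfels and T. Theobald. First steps in tropical geometry. \emph{Contemporary Mathematics} 377:289--317, 2005.
\bibitem{RB} R. M. Roth and G. M. Benedek. Interpolation and approximation of sparse multivariate polynomials over GF(2). \emph{SIAM Journal on Computing} 20(2):291--314, 1991.
\end{thebibliography}

\end{document}
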